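\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tail}{\overline{\Pi}_\tau}
\newcommand{\Sh}{\widehat{S}}

\begin{document}

\title{\textbf{Asymptotic Bayes Optimality of One-Group Shrinkage Priors in Multiple Hypothesis Testing Under Sparsity and Arbitrary Dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider testing simultaneously the $m$ means of a normal vector whose correlation matrix is known but arbitrary. The means follow a two-groups model with a small proportion $p$ of signals, and the loss is the number of misclassified hypotheses. We show that a single fully Bayesian one-group rule, which uses neither $p$ nor the signal distribution, matches the Bayes Oracle. For every $\delta>0$, its risk exceeds by at most $o(mp)$ the risk of an Oracle whose noise covariance is inflated by the factor $1+\delta$. No structure is imposed on the correlation matrix, and its smallest eigenvalue may decay faster than every power of $m$. The prior is the three parameter beta normal mixture with a hyperprior on its shape parameter. For a hierarchical spike and slab prior the same result holds with no eigenvalue condition at all. In contrast, the horseshoe and the other tail robust priors with a global \emph{scale} parameter are optimal under moderate ill-conditioning but fail under polynomial ill-conditioning. There they can do worse than a rule that ignores the dependence. The proof compares the one-group posterior with the Oracle directly, and needs no formula for the Oracle or for its risk.
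\end{abstract}

\section{Introduction}

Large collections of test statistics are rarely independent. Neighbouring genetic markers, adjacent voxels and estimated regression coefficients are all correlated, often strongly. Since \cite{BH1995}, much effort has gone into keeping multiple testing procedures valid under dependence. But dependence also carries information, because the noise in one statistic can be partly predicted from the others. Much less is known about procedures that use this information optimally.

Suppose we observe
\begin{equation}\label{model}
X=\mu+\varepsilon,\qquad \varepsilon\sim N_m(0,\Sigma),
\end{equation}
where $\Sigma$ is a known positive definite matrix with unit diagonal. The standardized least squares estimates in any full rank normal regression with known error variance are of this form. The means are independent of $\varepsilon$ and follow the two-groups model
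\begin{equation}\label{twogroups}
\nu_i\stackrel{i.i.d.}{\sim}\mathrm{Bernoulli}(p),\qquad \mu_i=\nu_i\widetilde\mu_i,\qquad \widetilde\mu_i\stackrel{i.i.d.}{\sim}G,
\end{equation}
with $p$ and $G$ unknown. We test $H_{0i}:\nu_i=0$ against $H_{1i}:\nu_i=1$ for $i=1,\ldots,m$. The rule that minimizes the expected number of errors is called the Bayes Oracle, since it depends on $p$ and $G$.

For $\Sigma=I$ the theory is well developed. \cite{BCFG2011} found the asymptotic Oracle risk and called a rule that attains it asymptotically Bayes optimal under sparsity. \cite{CPS2010} proposed replacing the two-groups prior by a continuous, one-group prior, the horseshoe. \cite{DG2013} proved that the induced rule attains the Oracle risk up to a constant, and \cite{GTGC2016} extended this to a general class of tail robust priors. The exact constant was obtained by \cite{GC2017} and, for the normal-beta prime prior, by \cite{BG2019}. Full Bayes versions and sharp frequentist counterparts appear in \cite{PC2022}, \cite{PGC2025} and \cite{BCV2026}. All of these results rest on the fact that, given the global parameter, the posterior of $\mu_i$ depends on $X_i$ alone.

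The dependent case was left open by this line of work; see \cite{KB2016}. Asymptotic Bayes optimality has since been studied under equicorrelation \citep{RB2022} and under one-factor dependence \citep{GC2026b}. For general $\Sigma$ there are two obstacles. Each decision of the Oracle involves all the data through a sum over $2^m$ configurations. Moreover, when $\Sigma$ is ill-conditioned, the natural formula for the Oracle risk is false (Remark \ref{noformula}), so there is no known target to aim at.

In this paper we ask whether a one-group prior can take the place of the Oracle whatever the dependence. The answer is yes, but not for the usual priors. If the global parameter governs the \emph{shape} of the prior near zero, the fully Bayesian rule matches the Oracle for essentially every $\Sigma$ (Theorem \ref{main}). If it is a \emph{scale} parameter, as in the class of \cite{GTGC2016}, the same holds when $\Sigma$ is not too ill-conditioned, but fails in general (Theorem \ref{fail}). Under independence the two kinds of prior have the same first order risk. Dependence separates them.

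Section 2 describes the priors and the testing rule. Section 3 gives the asymptotic framework and the main results. Section 4 presents the inequalities behind them and the resulting bounds on the two types of error. Section 5 contains a discussion. All proofs are in the Appendix.

\subsection{Notations}
All quantities may depend on $m$, and limits are taken as $m\to\infty$. We write
\[
S=\{i:\nu_i=1\},\qquad s=mp,\qquad \ell=\log(1/p),\qquad b=(\log m)^{1/3},
\]
and $\zeta\in(0,1]$ for the smallest eigenvalue of $\Sigma$. The relation $x\lesssim y$ means that $x\le Ky$ for all large $m$, with $K$ independent of $m$ and $\Sigma$. The constant $K$ may change from line to line. A standard normal variable is denoted by $Z$, its density and distribution function by $\phi$ and $\Phi$, and $\overline\Phi=1-\Phi$. The $N(0,\zeta)$ density is $\phi_\zeta$.

\section{The priors and the induced multiple testing procedure}

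Given a global parameter $\tau$, the prior makes the $\mu_i$ independent with a common symmetric law $\Pi_\tau$. We put $\tail(t)=\Pi_\tau\{u:|u|>t\}$. The parameter $\tau$ has a fixed proper hyperprior $H$ such that, for some $K$,
\begin{equation}\label{hyper}
H([t/2,t])\ge t^{K}\quad\text{for all small }t>0.
\end{equation}
Any density bounded away from zero near the origin will do, for example the half-Cauchy or the uniform. We consider three families. Throughout, $a\in(0,1)$ is fixed.

\paragraph{The shape family.} For $\tau\in(0,1]$, let
\begin{equation}\label{shape}
\mu_i\mid\lambda_i\sim N(0,\lambda_i^2),\qquad
\pi(\lambda_i^2\mid\tau)=\frac{\Gamma(\tau+a)}{\Gamma(\tau)\Gamma(a)}(\lambda_i^2)^{\tau-1}(1+\lambda_i^2)^{-\tau-a}.
\end{equation}
This is the three parameter beta normal mixture of \cite{ADC2011} with unit scale, in which the shape parameter is learned from the data. It is the normal-beta prime prior of \cite{BG2019}.

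\paragraph{The scale family.} For $\tau>0$, let
\begin{equation}\label{scale}
\mu_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \pi(\lambda_i^2)\propto(\lambda_i^2)^{-a-1}L(\lambda_i^2),
\end{equation}
where $L$ is slowly varying at infinity and $\pi$ is proper. This is the class of \cite{GTGC2016}. It contains the horseshoe ($a=1/2$), the Strawderman--Berger prior and the standard double Pareto prior.

\paragraph{The spike and slab family.} For $\tau\in(0,1]$, let $\Pi_\tau=(1-\tau)\delta_{\{0\}}+\tau\,\mathrm{Cauchy}(0,1)$. This is a hierarchical two-groups prior in the spirit of \cite{SB2006}, whose slab need not resemble $G$.

\medskip
In each case the posterior is formed with the likelihood (\ref{model}), and $\tau$ is integrated out. We reject $H_{0i}$ when the posterior median of $\mu_i$ is large. Precisely, the rejection set is
\begin{equation}\label{rule}
\Sh=\Big\{i:\ \Pr(\mu_i>h\mid X)>\tfrac12\ \text{ or }\ \Pr(\mu_i<-h\mid X)>\tfrac12\Big\},\qquad h=\sqrt{\frac{\log m}{\log\log m}}.
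\end{equation}
The threshold $h$ depends on $m$ alone. It is of smaller order than the threshold $\sqrt{2\ell}$ appropriate for independent data, so the multiplicity correction comes from the posterior and not from $h$.

\section{Asymptotic framework and the main results}

\subsection{Optimal Bayes Rule and the Asymptotic Framework}
The Bayes risk of a rule with rejection set $A$ is $E|A\setminus S|+E|S\setminus A|$. The Oracle rejects $H_{0i}$ when $\Pr(\nu_i=1\mid X)>1/2$ under the true model. We denote its risk by $R_{Opt}(\Sigma)$, and the risk of (\ref{rule}) by $R_{FB}(\Sigma)$. Accepting every hypothesis shows that $R_{Opt}(\Sigma)\le s$.

\begin{assumption}\label{A1}
\begin{enumerate}[(i)]
\item For some fixed $\beta>0$, $\ (\log m)/m\le p\le m^{-\beta}$.
\item $\lim_{\eta\downarrow0}\limsup_m G([-\eta\sqrt\ell,\eta\sqrt\ell])=0$.
\item The density $g_\zeta$ of $G*N(0,\zeta)$ satisfies $g_\zeta(x)\le e^{b}(1+|x|)^{-3}$ for all $x$.
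\end{enumerate}
\end{assumption}

Condition (ii) says that most signals are at least of the order $\sqrt\ell$, the scale of detectability for independent data. Condition (iii) holds for every $\Sigma$ and all large $m$ if $G$ has a density bounded by $(\log m)^K(1+|x|)^{-3}$. So $G$ need not be normal, symmetric or unimodal. The framework of \cite{BCFG2011}, with $p$ as in (i), is the following special case.

\begin{assumption}\label{A2}
Condition (i) holds, $G=N(0,\psi^2)$, and $2\ell/\psi^2\to C\in(0,\infty)$.
\end{assumption}

Under Assumption \ref{A2} we put
\[
r(v)=2\Phi(\sqrt{Cv})-1,
\]
so that $R_{Opt}(I)\sim s\,r(1)$.

\subsection{Main Theoretical Results}

\begin{thm}\label{main}
Let Assumption \ref{A1} hold, and let $\Sigma=\Sigma_m$ be any sequence of correlation matrices. Suppose that
\begin{enumerate}[(I)]
\item the prior is the shape family and $\zeta\ge\exp(-e^{b})$, or
\item the prior is the scale family and $\zeta\ge e^{-b}$, or
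\item the prior is the spike and slab family, and $\zeta>0$ is arbitrary.
\end{enumerate}
Then, for every fixed $\delta>0$,
\begin{equation}\label{mainbound}
R_{Opt}(\Sigma)\le R_{FB}(\Sigma)\le R_{Opt}\big((1+\delta)\Sigma\big)+o(mp).
\end{equation}
More precisely, the following two statements hold.
\begin{enumerate}[(a)]
\item $E|\Sh\setminus S|=o(mp)$.
\item Let $\widetilde X=X+\sqrt\delta\,W$, where $W\sim N_m(0,\Sigma)$ is independent of $(\nu,\mu,X)$. Let $A$ be the rejection set of any rule based on $\widetilde X$. This rule may be randomized and may use $p$ and $G$. If $E|A|\le mp\cdot m^{o(1)}$, then $E|(A\cap S)\setminus\Sh|=o(mp)$.
\end{enumerate}
\end{thm}

Since the sequence $\Sigma_m$ is arbitrary, the remainder terms are uniform in $\Sigma$. Case (I) allows $\zeta=m^{-K}$, and even $\zeta=\exp\{-(\log m)^K\}$, for every $K$. The largest eigenvalue is unrestricted in all three cases.

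Part (b) says more than (\ref{mainbound}). The competing rule may make $m^{o(1)}$ false discoveries per signal. In particular it may be any rule with $E|A\setminus S|\le\alpha E|A|$ for a fixed $\alpha<1$. The posterior finds essentially every signal that such a rule finds, with negligibly many false discoveries. Thus, under any dependence, tolerating false discoveries gains no more power than an arbitrarily small reduction of the noise.

The factor $1+\delta$ matters only where the Oracle risk changes abruptly with the signal strength. It can be dropped for almost all signal strengths.

\begin{cor}\label{ae}
Let Assumption \ref{A1}(i) and one of (I)--(III) hold, and let $G=N(0,2\ell/C)$. For all $0<C_1<C_2<\infty$,
\[
\int_{C_1}^{C_2}\frac{R_{FB}(\Sigma)-R_{Opt}(\Sigma)}{mp}\,dC\longrightarrow0 .
\]
Moreover, for every $C$, the false discovery rate of (\ref{rule}) tends to zero.
\end{cor}

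The next theorem shows that the scale family cannot be included in case (I). It also covers the customary rule of \cite{CPS2010},
\begin{equation}\label{cps}
\text{reject }H_{0i}\text{ if }E(1-\kappa_i\mid X)>\tfrac12,\qquad \kappa_i=1/(1+\lambda_i^2\tau^2).
\end{equation}

\begin{thm}\label{fail}
Let Assumption \ref{A2} hold and fix $c>0$. There are correlation matrices with $\zeta\gtrsim p^{4c}$, block diagonal with blocks of size at most three, for which the following hold.
\begin{enumerate}[(a)]
\item The Oracle, and the rule (\ref{rule}) based on the shape family, have risk $o(mp)$.
\item For every prior in the scale family and every hyperprior satisfying (\ref{hyper}), both (\ref{rule}) and (\ref{cps}) have risk at least
\[
\tfrac13\,mp\,\{r(ac)-o(1)\}.
\]
The same bound holds if $\tau$ is fixed or estimated, provided $\tau\le p^c$ with probability tending to one.
\end{enumerate}
\end{thm}

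So for the horseshoe the ratio of the risk to the Oracle risk tends to infinity, however small $c$ is. For $c<1$, the last sentence of (b) covers the tuned choice $\tau\asymp p$ of \cite{GTGC2016}. The rule that rejects when $|X_i|>\sqrt{2\ell}$ has risk $mp\{r(1)+o(1)\}$ under every $\Sigma$. Hence, if $r(1)<1/3$ and $c$ is large, the horseshoe with the correct likelihood is worse than a rule that ignores the dependence.

The reason is simple. Under strong dependence, a large signal in one coordinate can be imitated by a tiny signal in another, together with an unusual noise value. A prior with polynomial tails makes tiny signals polynomially more likely than large ones, whatever the value of $\tau$, and so it prefers the imitation. The shape family gives nearly equal mass to all the relevant orders of magnitude, and is not misled.

Part (b) of Theorem \ref{main} also turns any crude screening rule into a sharp bound on the risk. As an illustration, let $v_i(t)=1/[(\Sigma+tI)^{-1}]_{ii}$. Note that $v_i(0)$ is the conditional variance of $\varepsilon_i$ given the other noise coordinates.

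\begin{cor}\label{formula}
Let Assumption \ref{A2} hold, and let $t=t_m\in[0,1]$ satisfy $\zeta+t\ge m^{-o(1)}$. For every $\Sigma$,
\begin{equation}\label{sandwich}
p\sum_{i=1}^m r(v_i(0))-o(mp)\le R_{Opt}(\Sigma)\le p\sum_{i=1}^m r(v_i(t))+o(mp).
\end{equation}
Under any of (I)--(III), the same bounds hold for $R_{FB}(\Sigma)$.
\end{cor}

The bounds coincide if $\zeta\ge m^{-o(1)}$, on taking $t=0$. They also coincide for any fixed stationary noise sequence, including those with long memory or with spectral zeros. To see this, let $v=\mathrm{Var}(\varepsilon_0\mid\varepsilon_j,\,j\neq0)$ and $t=1/\log m$. We have $v_i(t)=\min\{w^T\Sigma w+t|w|^2:w_i=1\}$, so finitely supported interpolators give $v\le v_i(0)\le v_i(t)\le v+o(1)$ for all but $o(m)$ indices.

\begin{remark}\label{noformula}
The lower bound in (\ref{sandwich}) is not the Oracle risk in general. For each $c\in(0,1)$ there are correlation matrices with $\zeta\asymp p^{2c}$ and $\max_iv_i(0)\to0$ for which $R_{Opt}(\Sigma)\ge mp\{r(c/2)-o(1)\}$. In that example the data reveal that a block contains a signal, but not where it lies. Theorem \ref{main} applies to such matrices as well.
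\end{remark}

\subsection{A comparison with earlier work}
For $\Sigma=I$ and $G$ normal, Theorem \ref{main} and Corollary \ref{formula} give the exact Oracle constant with an untruncated hyperprior. The substance of the results lies in the ill-conditioned case. To our knowledge, no adaptive procedure was known to match the Oracle there. \cite{RB2022} and \cite{GC2026b} treat specific covariance models. \cite{GC2026a} propose a Bayesian procedure for general dependence and report near-Oracle performance. \cite{BCV2026} prove their results for independent noise and examine other models by simulation. For regression with suitably sparse Gram matrices, \cite{JJ2012} and \cite{JZZ2014} determine the optimal Hamming error up to logarithmic factors. For independent data, the absence of a trade-off between false discoveries and power was established by \cite{ACR2024}.

Several of our tools are borrowed. The change of measure in Theorem \ref{transfer} is a form of the prior mass argument of \cite{S1965} and \cite{BSW1999}. Splitting a normal vector by adding and subtracting noise is the device of \cite{RY2023} and \cite{LDWR2025}. The screening statistic used for Corollary \ref{formula} is the innovated transform of \cite{HJ2010} and \cite{JZZ2014}. The new steps are the bound on false discoveries in Lemma \ref{expfam}, and the comparison with an arbitrary rule in Theorem \ref{typeII}.

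\section{Some key inequalities and bounds on type I and type II errors}

\subsection{Concentration and Moment Inequalities}
Only two properties of the prior are used in the proof of Theorem \ref{main}.
\begin{enumerate}
\item[(C1)] $\tail(t)\lesssim(t'/t)^2\,\tail(t')$, uniformly in $\tau$ and $1\le t\le t'$.
\item[(C2)] There are a number $B=B_m\ge0$ and a set $\mathcal I$ with $H(\mathcal I)\ge m^{-K}$ such that, uniformly in $\tau\in\mathcal I$,
\[
\int\min(u^2/\zeta,1)\,\Pi_\tau(du)\lesssim p,\qquad \Pi_\tau(du)\ge p\,e^{-B}(1+|u|)^{-3}\,du .
\]
\end{enumerate}
The number $B$ is the price per signal of making the prior resemble a point mass at the resolution $\sqrt\zeta$.

\begin{lem}\label{priors}
Under Assumption \ref{A1}(i), all three families satisfy (C1). They satisfy (C2) with
\begin{enumerate}[(I)]
\item $B=\log(1+\log(1/\zeta))+O(1)$ for the shape family, if $\log(1/\zeta)\le m$;
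\item $B=\log(1/\zeta)+O(1)$ for the scale family, if $\zeta\ge m^{-K}$;
\item $B=O(1)$ for the spike and slab family.
\end{enumerate}
In particular, $B=O(b)$ in each case of Theorem \ref{main}.
\end{lem}

We work with two probability measures. Under both, $W\sim N_m(0,\Sigma)$ and a randomizing variable $U$ are independent of each other and of everything else.
\begin{itemize}
\item Under $Q$, the pair $(\tau,\theta)$ is drawn from the prior, and $X\sim N_m(\theta,\Sigma)$.
\item Under $M$, the triple $(\nu,\mu,X)$ is drawn from the true model (\ref{model})--(\ref{twogroups}), and then $(\tau,\theta)$ is drawn from the posterior $Q(\cdot\mid X)$.
\end{itemize}
Thus, under $M$, $\mu$ is the truth and $\theta$ is a posterior draw. Unlabelled expectations refer to $M$, and $\|\cdot\|$ is the norm of $L^2(M)$. We put
\[
D=s(B+b).
\]
The first inequality transfers exponential bounds from $Q$ to $M$.

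\begin{thm}\label{transfer}
Let Assumption \ref{A1} and (C2) hold. If a function $F$ of $(\tau,\theta,X,W,U)$, with values in $[-\infty,\infty)$, satisfies $E_Qe^F\le1$, then $\|F_+\|\lesssim D$. In particular, if $\mathcal E$ is an event determined by these variables and $Q(\mathcal E)\le e^{-x}$ with $x>0$, then $M(\mathcal E)\lesssim(D/x)^2$.
\end{thm}

The second shows that a posterior draw has few large coordinates, and that these lie close to the data. Define $N(t)=\#\{i:|\theta_i|>t\}$ and
\begin{equation}\label{J}
J(u,t)=1\{|u|>h\}\min(1+|u-t|,\,h)+h\,1\{|u|>1,\ |u-t|>h/4\}.
\end{equation}

\begin{thm}\label{moments}
Let Assumption \ref{A1}, (C1) and (C2) hold, with $B=O(b)$. Then
\begin{enumerate}[(a)]
\item $\|m\tail(t)\|+\|N(t)\|\lesssim D\ell/t^2$ for $1\le t\le2\sqrt\ell$;
\item $\sum_{i}E\,J(\theta_i,X_i)\lesssim D\ell/h^2$.
\end{enumerate}
\end{thm}

The third is a statement about one-dimensional exponential families. It applies to any prior, and it gains a factor $1/h$ that is essential for the bound on type I errors.

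\begin{lem}\label{expfam}
Let $\pi_t(du)\propto e^{tu}\pi_0(du)$, $t\in\mathbb R$, be probability measures on $\mathbb R$. There is an absolute constant $K$ such that, for $h\ge20$,
\[
\Pr\big(\pi_Z((h,\infty))>\tfrac12\big)\le\frac Kh\iint J(u,t)\,\pi_t(du)\,\phi(t)\,dt .
\]
\end{lem}

\subsection{Asymptotic bounds on type I and type II errors}
In the next two theorems, Assumption \ref{A1}, (C1) and (C2) hold, with $B=O(b)$.

\begin{thm}\label{typeI}
The rule (\ref{rule}) satisfies $E|\Sh\setminus S|\lesssim mp\,(\log\log m)^{3/2}(\log m)^{-1/6}$.
\end{thm}

\begin{thm}\label{typeII}
Let $A$ be as in Theorem \ref{main}(b). For every fixed $\eta>0$,
\[
E\,\#\{i\in A\cap S:\ |\theta_i-\mu_i|>2\eta\sqrt\ell\}=o(mp).
\]
Consequently $E|(A\cap S)\setminus\Sh|=o(mp)$.
\end{thm}

\section{Discussion}
One-group priors can replace the two-groups Oracle under arbitrary normal dependence, but the way in which the global parameter enters the prior is decisive. Learning a shape costs about $\log\log(1/\zeta)$ per signal. Learning a scale costs about $\log(1/\zeta)$, and for polynomially small $\zeta$ this is comparable to the cost $\log(1/p)$ of locating the signal.

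The results have limits. The error in (\ref{mainbound}) is additive. It gives optimality of the risk ratio when the Oracle misses a positive fraction of the signals, but it gives no rate when the Oracle risk is $o(mp)$. We do not know whether the factor $1+\delta$ can be removed for every signal strength. The abrupt transitions found in sparse regression by \cite{RXZ2019} suggest that it cannot. The positive results concern the rule (\ref{rule}) and not (\ref{cps}). For the scale family, the range of $\zeta$ between $e^{-b}$ and $m^{-c}$ is not settled. Finally, we have taken $\Sigma$ to be known, and we make no claim about the cost of sampling from the posterior.

\appendix
\section{Appendix}

\subsection{Some Properties of the Scale Family}
For the prior (\ref{scale}), let $\overline F(x)=\Pr(\lambda_1|Z|>x)$ and let $f$ be the density of $\lambda_1Z$. Then $\tail(t)=\overline F(t/\tau)$, and $\Pi_\tau$ has density $f_\tau(u)=f(u/\tau)/\tau$.

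By Karamata's theorem, $\Pr(\lambda_1>x)$ is regularly varying with index $-2a$. The lemma of \cite{B1965} states that multiplication by an independent nonnegative factor with a finite moment of order greater than $2a$ changes such a tail, asymptotically, only by a constant factor. So $\overline F$ is regularly varying with index $-2a$. It is also positive and continuous. Potter's bounds \citep[Theorem 1.5.6]{BGT1987} therefore give
\begin{equation}\label{potter}
\overline F(x)\lesssim(x'/x)^{1+a}\,\overline F(x')\quad(0<x\le x'),\qquad
\overline F(x')\lesssim(x/x')^{3a/2}\,\overline F(x)\quad(1\le x\le x').
\end{equation}
Since $f$ is nonincreasing on $(0,\infty)$, we have $2Kxf(x)\ge\overline F(x)-\overline F(Kx)$ for $K>1$. Taking $K$ large and using the second bound in (\ref{potter}), we obtain
\begin{equation}\label{dens}
f(x)\gtrsim\overline F(x)/x\qquad(x\ge1).
\end{equation}

\subsection{Proofs}
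We repeatedly use $\||S|\|\lesssim s$ and the following consequence of Minkowski's inequality, which holds for every $\Sigma$:
\begin{equation}\label{mink}
\big\|\#\{i:|\varepsilon_i|>x\}\big\|\le m\Pr(|Z|>x)^{1/2}\le me^{-x^2/4}.
\end{equation}

\paragraph{Proof of Lemma \ref{priors}.}
In each case we take $\mathcal I=[\tau_0/2,\tau_0]$ for some $\tau_0\to0$ with $\tau_0\ge m^{-K}$. Then $H(\mathcal I)$ is large enough by (\ref{hyper}).

\emph{Shape family.} Uniformly in $\tau\le1$, the density of $y=\lambda_1^2$ is of exact order $\tau y^{\tau-1}$ on $(0,1]$ and $\tau y^{-a-1}$ on $[1,\infty)$. Keeping only $y\in[(1+|u|)^2,2(1+|u|)^2]$ shows that the density of $\Pi_\tau$ at $u$ is $\gtrsim\tau(1+|u|)^{-1-2a}$. By Jensen's inequality,
\[
\int\min(u^2/t^2,1)\,\Pi_\tau(du)\le E\min(y/t^2,1)\lesssim
\begin{cases}\tau t^{-2a},&t\ge1,\\ \tau\{1+\log(1/t^2)\},&t\le1.\end{cases}
\]
Hence $\tail(t)\asymp\tau t^{-2a}$ for $t\ge1$, which gives (C1). Condition (C2) follows with $\tau_0=p/\{1+\log(1/\zeta)\}$.

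\emph{Scale family.} Condition (C1) follows from (\ref{potter}). Define $\tau_0$ by $\overline F(\sqrt\zeta/\tau_0)=p$. Then $\tau_0\to0$, and $\tau_0\gtrsim\sqrt\zeta\,p^{2/(3a)}$ by (\ref{potter}). For $\tau\in\mathcal I$,
\[
\int\min(u^2/\zeta,1)\,\Pi_\tau(du)=\int_0^1\overline F(\sqrt{\zeta y}/\tau)\,dy\lesssim p\int_0^1y^{-(1+a)/2}dy\lesssim p .
\]
With $x=1+|u|$, the bounds (\ref{dens}) and (\ref{potter}) give $f_\tau(u)\ge f_\tau(x)\gtrsim\overline F(x/\tau)/x\gtrsim p\zeta x^{-3}$.

\emph{Spike and slab family.} Here $\tail(t)\asymp\tau/t$ for $t\ge1$, and (C2) holds with $\tau_0=p$. \qed

\paragraph{Proof of Theorem \ref{transfer}.}
Let $d_M$ and $d_Q$ be the densities of $X$ under $M$ and $Q$, and let $\Lambda=d_M(X)/d_Q(X)$. We first show that $\|(\log\Lambda)_+\|\lesssim D$.

Fix $\tau\in\mathcal I$ and $y\in\mathbb R$. By symmetry of $\Pi_\tau$ and (C2),
\[
\int_{|u|\le\sqrt\zeta}\phi_\zeta(y-u)\,\Pi_\tau(du)=\phi_\zeta(y)\int_{|u|\le\sqrt\zeta}\cosh(yu/\zeta)\,e^{-u^2/2\zeta}\,\Pi_\tau(du)\ge(1-Kp)\phi_\zeta(y).
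\]
Now consider the points $u$ with the sign of $y$ and with $|u|-|y|\in(\sqrt\zeta,2\sqrt\zeta]$. They lie outside the previous range. By (C2) and Assumption \ref{A1}(iii), they contribute at least
\[
\Pr(1<Z\le2)\,pe^{-B}(3+|y|)^{-3}\ge p\,e^{-B-b-K}g_\zeta(y).
\]
Therefore
\begin{equation}\label{dom}
(\Pi_\tau*\phi_\zeta)(y)\ge(1-Kp)\,\phi_\zeta(y)+p\,e^{-B-b-K}g_\zeta(y).
\end{equation}
Multiply (\ref{dom}) over the $m$ coordinates, expand the product as a sum over subsets $T$, and integrate over $\tau\in\mathcal I$. Then convolve with $N_m(0,\Sigma-\zeta I)$. The result is
\[
d_Q(x)\ge\sum_{T}M(S=T)\,e^{-V(T)}\,d_M(x\mid S=T),\qquad V(T)=K(\log m+s)+(B+b+K)|T| .
\]
So $1/\Lambda\ge E(e^{-V(S)}\mid X)$, and Jensen's inequality gives $\log\Lambda\le E(V(S)\mid X)$. Since $\log m\le s$, we obtain $\|(\log\Lambda)_+\|\le\|V(S)\|\lesssim D$.

The law of $(\tau,\theta,X,W,U)$ under $M$ has density $\Lambda$ with respect to its law under $Q$. Hence $E\,e^{F-\log\Lambda}\le1$, and $M(F-\log\Lambda>x)\le e^{-x}$ for $x>0$. Thus $\|F_+\|\le\|(\log\Lambda)_+\|+\sqrt2\lesssim D$. For the last assertion, take $F=x$ on $\mathcal E$ and $F=-\infty$ elsewhere. \qed

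\paragraph{Proof of Theorem \ref{moments}.}
Put $\xi=X-\theta$. Under $Q$ and given $(\tau,\xi)$, the $\theta_i$ are independent with law $\Pi_\tau$.

(a) Let $t_*=2\sqrt\ell$ and $N_X=\#\{i:|X_i|>t_*\}$. Under $Q$ and given $(\tau,\xi)$, the events $\{|X_i|>t_*\}$ are independent. Each has probability at least $\tail(t_*)/2$, because $\Pi_\tau$ is symmetric. It follows that
\begin{equation}\label{binom}
E_Q(e^{-N_X}\mid\tau,\xi)\le\exp\{-m\tail(t_*)/4\}.
\end{equation}
Theorem \ref{transfer} with $F=m\tail(t_*)/4-N_X$ gives $\|m\tail(t_*)\|\lesssim D+\|N_X\|$. Under $M$ we have $N_X\le|S|+\#\{i:|\varepsilon_i|>t_*\}$, so $\|N_X\|\lesssim s$ by (\ref{mink}). By (C1), $\|m\tail(t)\|\lesssim D\ell/t^2$ for $1\le t\le t_*$. The bound on $N(t)$ follows from Theorem \ref{transfer} with $F=N(t)-2m\tail(t)$.

(b) For a bounded function $g\ge0$, let
\[
F=\sum_i1\{|\theta_i|>t\}\,g(\xi_i)-\tail(t)\sum_i(e^{g(\xi_i)}-1).
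\]
Then $E_Q(e^F\mid\tau,\xi)\le1$. Theorem \ref{transfer} and the Cauchy--Schwarz inequality give
\begin{equation}\label{resid}
E\sum_i1\{|\theta_i|>t\}\,g(\xi_i)\lesssim D+\|\tail(t)\|\,\Big\|\sum_i(e^{g(\xi_i)}-1)\Big\| .
\end{equation}
Under $M$ we have $|\xi_i|\le|\varepsilon_i|+1$, except for at most $N_*=|S|+N(1)$ indices. By (a),
\[
e^h\|N_*\|\lesssim e^hD\ell\le m^{1-\beta+o(1)}=o(m/\ell).
\]

First take $t=h$ and $g(x)=\min(1+|x|,h)$. The last norm in (\ref{resid}) is at most $m\|e^{2+|Z|}\|+e^h\|N_*\|\lesssim m$. By (a), the right side of (\ref{resid}) is $\lesssim D\ell/h^2$.

Next take $t=1$ and $g(x)=h\,1\{|x|>h/4\}$. By (\ref{mink}), the last norm in (\ref{resid}) is at most $me^{h-(h/4-1)^2/4}+e^h\|N_*\|=o(m/\ell)$. By (a), the right side of (\ref{resid}) is $\lesssim D$. Adding the two bounds proves (b). \qed

\paragraph{Proof of Lemma \ref{expfam}.}
Let $\mathcal J$ denote the double integral. For each $x$, both $\pi_t((x,\infty))$ and $\pi_t([x,\infty))$ are continuous and nondecreasing in $t$. So $\{t:\pi_t((h,\infty))>1/2\}=(t_0,\infty)$ for some $t_0\in[-\infty,\infty]$. We may assume that $t_0<\infty$, and we must show that $\mathcal J\gtrsim h\overline\Phi(t_0)$.

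\emph{Case 1: $t_0\le h/2$.} If $t_0<t<3h/4$ and $u>h$, then $J(u,t)\ge h$. Hence
\[
\mathcal J\ge(h/2)\{\overline\Phi(t_0)-\overline\Phi(3h/4)\}\ge(h/4)\overline\Phi(t_0).
\]

In the remaining cases $t_0>h/2$. Then $\pi_{t_0}((h,\infty))=1/2$ and $\phi(t_0)\ge t_0\overline\Phi(t_0)\ge(h/2)\overline\Phi(t_0)$.

\emph{Case 2: $\pi_{t_0}((t_0+h/2,\infty))\ge1/4$.} The same inequality holds for $\pi_t$ with $t\ge t_0$. If $t_0\le t\le t_0+h/4$ and $u>t_0+h/2$, then $J(u,t)\ge h$. Hence
\[
\mathcal J\ge(h/4)\{\overline\Phi(t_0)-\overline\Phi(t_0+h/4)\}\ge(h/8)\overline\Phi(t_0).
\]

\emph{Case 3: $\pi_{t_0-1}((-\infty,-1))\ge1/2$.} The same inequality holds for $\pi_t$ with $t\in[t_0-2,t_0-1]$. For such $t$ and $u<-1$, we have $J(u,t)\ge h$ and $\phi(t)\ge\phi(t_0)$. Hence $\mathcal J\ge(h/2)\phi(t_0)$.

\emph{Case 4: none of the above.} Then $\pi_{t_0}((h,t_0+h/2])\ge1/4$. For $y\in[0,1]$, put $z(y)=\int e^{-yu}\pi_{t_0}(du)$, so that $\pi_{t_0-y}(du)=e^{-yu}\pi_{t_0}(du)/z(y)$. Since Case 3 fails,
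\[
\tfrac12\le\pi_{t_0-y}([-1,\infty))\le e^{y}/z(y),
\]
and so $z(y)\le2e$. Also $\phi(t_0-y)\ge\phi(t_0)e^{yt_0-1/2}$. Therefore
\[
\mathcal J\ge\frac{\phi(t_0)}{2e^{3/2}}\int_{(h,\,t_0+h/2]}\Big\{\int_0^1e^{-y(u-t_0)}J(u,t_0-y)\,dy\Big\}\,\pi_{t_0}(du).
\]
Put $d=u-t_0$. If $d\le0$, the inner integral is at least $1$ because $J\ge1$. If $0<d\le h/2$, then $J\ge1+d$, and the inner integral is at least $(1+d)(1-e^{-d})/d\ge1$. Hence $\mathcal J\gtrsim\phi(t_0)\gtrsim h\overline\Phi(t_0)$. \qed

\paragraph{Proof of Theorem \ref{typeI}.}
Fix $i$, and let $\Sigma_{\cdot i}$ be the $i$-th column of $\Sigma$. Since $\Sigma_{ii}=1$, we can write $\varepsilon=\varepsilon^\perp+\varepsilon_i\Sigma_{\cdot i}$, where $\varepsilon^\perp$ is independent of $\varepsilon_i$ and $\varepsilon_i^\perp=0$. Condition on $(\nu,\mu,\varepsilon^\perp)$, with $\nu_i=0$. Then $t=X_i=\varepsilon_i$ is standard normal, and $X=\mu+\varepsilon^\perp+t\Sigma_{\cdot i}$.

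As a function of $\theta$, the likelihood is proportional to $\exp(\theta^T\Sigma^{-1}X-\theta^T\Sigma^{-1}\theta/2)$. This depends on $t$ only through the factor $e^{t\theta_i}$. So the posterior law of $\theta_i$ has the form $\pi_t$ of Lemma \ref{expfam}. Apply that lemma to this family and to its reflection, and use $J(-u,-t)=J(u,t)$. Averaging over the conditioning variables, we get
\[
M(i\in\Sh\setminus S)\lesssim h^{-1}E\,J(\theta_i,X_i).
\]
Summing over $i$ and using Theorem \ref{moments}(b) gives $E|\Sh\setminus S|\lesssim D\ell/h^3\lesssim sb\ell/h^3$, which is the stated bound. \qed

\paragraph{Proof of Theorem \ref{typeII}.}
Write $A=A(\widetilde X,U)$, and let $X'=X-W/\sqrt\delta$ and $\sigma^2=1+1/\delta$. Under $Q$, the vector $X'-\theta$ is $N_m(0,\sigma^2\Sigma)$ and is independent of $(\widetilde X,U)$, hence of $A$. Under $M$, the vector $X'-\mu$ is $N_m(0,\sigma^2\Sigma)$ and is independent of $S$.

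Fix $\eta>0$ and $c>0$. Put
\[
k=\lceil cs\rceil,\qquad \gamma=\min\{\eta^2/(8\sigma^2),\,1/2\},\qquad n=mp^\gamma,
\]
and for $z\in\mathbb R^m$ let $\mathcal L(z)=\{i:|z_i|>\eta\sqrt\ell\}$. For a set $T$ of $k$ indices, define
\[
q(T)=\Pr\big(T\subset\mathcal L(z),\ |\mathcal L(z)|\le n\big),\qquad z\sim N_m(0,\sigma^2\Sigma).
\]
Call $T$ \emph{good} if $q(T)\le p^{\gamma k/2}$. This is a nonrandom property of $T$.

\emph{Step 1: all $k$-subsets of $S$ are good, with probability tending to one.} A set with at most $n$ elements has at most $(en/k)^k$ subsets of size $k$. So $\sum_Tq(T)\le(en/k)^k$, whatever $\Sigma$ may be. Consequently at most $(en/k)^kp^{-\gamma k/2}$ sets fail to be good. Each of them lies in $S$ with probability $p^k$. The probability that $S$ contains one of them is therefore at most $(ep^{\gamma/2}/c)^k\to0$.

\emph{Step 2: an event that is very unlikely under $Q$.} Let $\mathcal E$ be the event that
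\begin{enumerate}[(i)]
\item $|A|\le sp^{-\gamma/4}$,
\item $|\mathcal L(X'-\theta)|\le n$, and
\item $A\cap\mathcal L(X'-\theta)$ contains a good set.
\end{enumerate}
Condition on $A$, and take a union bound over its good subsets. For large $m$ this gives
\[
Q(\mathcal E)\le(esp^{-\gamma/4}/k)^kp^{\gamma k/2}\le(ep^{\gamma/4}/c)^k\le e^{-\gamma k\ell/5}.
\]
Since $D\lesssim sb=o(k\ell)$, Theorem \ref{transfer} gives $M(\mathcal E)\to0$.

\emph{Step 3: (i) and (ii) hold with $M$-probability tending to one.} For (i) this is Markov's inequality, because $p\le m^{-\beta}$. For (ii), note that
\[
|\mathcal L(X'-\theta)|\le|S|+N(1)+\#\{i:|X_i'-\mu_i|>\eta\sqrt\ell-1\}.
\]
By Theorem \ref{moments}(a), the right side has expectation $O(D\ell+mp^{2\gamma})=o(n)$.

\emph{Step 4: conclusion.} By Steps 2 and 3, (iii) fails with probability tending to one. Together with Step 1, this shows that $|A\cap S\cap\mathcal L(X'-\theta)|<k$ with probability tending to one. This count is at most $|S|$, and $\||S|\|\lesssim s$, so its expectation is at most $cs+o(s)$. As $c$ is arbitrary, the expectation is $o(s)$. Also
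\[
E|S\cap\mathcal L(X'-\mu)|=s\Pr(\sigma|Z|>\eta\sqrt\ell)=o(s).
\]
The first assertion now follows from the triangle inequality.

For the second, suppose that $|\mu_i|>3\eta\sqrt\ell$ and $i\notin\Sh$. For large $m$ we have $h<\eta\sqrt\ell$. So, by (\ref{rule}), the event $|\theta_i-\mu_i|>2\eta\sqrt\ell$ has probability at least $1/2$ given $(\nu,\mu,X,W,U)$. Hence the first assertion implies
\[
E|(A\cap S)\setminus\Sh|\le o(s)+s\,G([-3\eta\sqrt\ell,3\eta\sqrt\ell]).
\]
Let $m\to\infty$ and then $\eta\downarrow0$, and use Assumption \ref{A1}(ii). \qed

\paragraph{Proof of Theorem \ref{main}.}
Parts (a) and (b) follow from Lemma \ref{priors} and Theorems \ref{typeI} and \ref{typeII}. Let $A$ be the rejection set of the Oracle based on $\widetilde X$, whose noise covariance is $(1+\delta)\Sigma$. Its risk is at most $s$, so $E|A|\le2s$. Therefore
\[
R_{FB}(\Sigma)\le E|\Sh\setminus S|+E|(A\cap S)\setminus\Sh|+E|S\setminus A|\le o(s)+R_{Opt}((1+\delta)\Sigma).
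\]
The lower bound in (\ref{mainbound}) holds by the definition of the Oracle. \qed

\paragraph{Proof of Corollary \ref{ae}.}
Let $\varrho_m(C)=R_{Opt}(\Sigma)/s\in[0,1]$. Rescaling the data shows that $R_{Opt}((1+\delta)\Sigma)/s=\varrho_m((1+\delta)C)$. Theorem \ref{main} applies along every sequence $C_m\in[C_1,C_2]$, so its remainder is uniform in $C$. The integral is thus at most
\[
\int_{C_1}^{C_2}\{\varrho_m((1+\delta)C)-\varrho_m(C)\}\,dC+o(1)\le\delta C_2+o(1),
\]
and $\delta$ is arbitrary.

For the second claim, take $\delta=1$ and $A=\{i:|\widetilde X_i|>2\sqrt\ell\}$, so that $E|A|\le2s$. The number of indices with $|\mu_i|>3\sqrt\ell$ is binomial with mean $c_0s$, for some $c_0>0$. In expectation, only $o(s)$ of them lie outside $A$. By Theorem \ref{main}(b), $|\Sh|\ge c_0s/2$ with probability tending to one. Now apply Theorem \ref{main}(a). \qed

\paragraph{Proof of Theorem \ref{fail}.}
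Put $\omega=p^c$ and $\rho=\sqrt{1-\omega^2}$. Take $\lfloor m/3\rfloor$ independent blocks, in each of which
\[
\varepsilon_1=\rho Z_2+\omega Z_1,\qquad \varepsilon_2=\rho Z_3+\omega Z_2,\qquad \varepsilon_3=\rho Z_3-\omega Z_2,
\]
with $Z_1,Z_2,Z_3$ independent and standard normal. The leftover coordinates, at most two, are independent and contribute $O(p)$ to the Oracle risk. The inverse of this linear map has entries $O(\omega^{-2})$, so $\zeta\gtrsim\omega^4$.

(a) In each block let $\Delta_1=X_2-X_3$ and $\Delta_2=X_1-\rho\Delta_1/(2\omega)$. Their noise components are $2\omega Z_2$ and $\omega Z_1$. Consider the following rule. If $|\Delta_1|>1$, reject whichever of the second and third hypotheses has the larger $|X_i|$. If $|\Delta_1|\le1<|\Delta_2|$, reject the first. Make no other rejection.

This rule errs with probability $o(p)$ in a block without signals. Since $\psi\to\infty$, it errs with probability $o(1)$ in a block with one signal. A block has two or more signals with probability $O(p^2)$. The same statements hold when the noise covariance is doubled. Hence $R_{Opt}(2\Sigma)=o(s)$, and (a) follows from Theorem \ref{main}(I).

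(b) \emph{Step 1: the posterior concentrates on $\tau\le\omega$.} By Lemma \ref{priors}, Theorem \ref{transfer} applies with $D\lesssim s\ell$. Let $N'$ be the number of blocks with $|X_2-X_3|>\omega\ell$. Under $Q$, condition on $\tau$, on $X-\theta$ and on $\theta_3$ in every block. As in (\ref{binom}), we find that $F=\lfloor m/3\rfloor\tail(\omega\ell)/4-N'$ satisfies $E_Qe^F\le1$. Under $M$,
\[
EN'\le s+m\Pr(2|Z|>\ell)\lesssim s .
\]
Hence $E\,\tail(\omega\ell)\lesssim p\ell$. If $\tau>\omega$, then $\tail(\omega\ell)\ge\overline F(\ell)\gtrsim\ell^{-2}$ by (\ref{potter}). Therefore $M(\tau>\omega)\lesssim p\ell^3\to0$.

\emph{Step 2: for $\tau\le\omega$, moderate signals in first coordinates are missed.} Call a block \emph{hard} if its only signal is $\mu_1=x$, with $x^2\le2ac\ell$, and if $\max_j|Z_j|\le\ell^{1/4}$. The expected number of hard blocks is $\frac13s\{r(ac)+o(1)\}$.

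Given $\tau$, the posterior factorizes over blocks. In a hard block the likelihood is proportional to $\exp\{-(z_1^2+z_2^2+z_3^2)/2\}$, where
\[
z_3=Z_3-\frac{\theta_2+\theta_3}{2\rho},\qquad z_2=Z_2-\frac{\theta_2-\theta_3}{2\omega},\qquad z_1=\frac{X_1-\theta_1-\rho z_2}{\omega}.
\]
Let $\mathcal B=\{|\theta_1|>1\}\cup\{\lambda_1\tau>1/2\}$. We bound the numerator and the denominator of $Q(\mathcal B\mid X,\tau)$.

The prior sub-density of $\theta_1$ on $\mathcal B$ is at most $f_\tau(1)+\Pr(\lambda_1>1/(2\tau))$. Here $f_\tau(1)\le\tail(1/2)\lesssim\tail(1)$ by monotonicity and (\ref{potter}), and $\Pr(\lambda_1>1/(2\tau))\le\tail(1)/\Pr(|Z|>2)$. Also $\int e^{-z_1^2/2}d\theta_1=\omega\sqrt{2\pi}$. So the numerator is $\lesssim\omega\,\tail(1)$.

For the denominator, restrict the integral to $|\theta_1|\le\tau$, $|\theta_3|\le\tau$ and $|z_1|\le1$. The first two restrictions have prior probability $(1-\overline F(1))^2>0$. Given $\theta_1$ and $\theta_3$, the third confines $\theta_2$ to an interval of length $4\omega^2/\rho$. On this region,
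\[
|z_2|\le\frac{|X_1|+2\omega}{\rho}\le|x|+o(\sqrt\ell),\qquad |\theta_2|\le\tau+2\omega|Z_2-z_2|\le\omega\ell,\qquad |z_3|\le\ell^{1/4}+1 .
\]
By (\ref{dens}), $f_\tau(\theta_2)\ge f_\tau(\omega\ell)\gtrsim\tail(\omega\ell)/(\omega\ell)$. So the denominator is at least $\omega\,\tail(\omega\ell)\,e^{-x^2/2-o(\ell)}$.

By the second bound in (\ref{potter}), uniformly over hard blocks and $\tau\le\omega$,
\[
Q(\mathcal B\mid X,\tau)\le\frac{\tail(1)}{\tail(\omega\ell)}\,e^{x^2/2+o(\ell)}\le(\omega\ell)^{3a/2}p^{-ac-o(1)}=p^{ac/2-o(1)}\to0 .
\]

\emph{Step 3: conclusion.} By Step 1, $Q(\tau>\omega\mid X)\le1/5$ with probability tending to one. On that event, for large $m$, Step 2 gives $Q(\mathcal B\mid X)\le1/4$ in every hard block. Outside $\mathcal B$ we have $|\theta_1|\le1$ and $1-\kappa_1\le1/5$. So neither (\ref{rule}) nor (\ref{cps}) rejects the first hypothesis of any hard block. There are at most $|S|$ hard blocks and $\||S|\|\lesssim s$, so the exceptional event lowers the expected number of these errors by only $o(s)$. For a fixed or estimated $\tau\le\omega$, Step 1 is not needed. \qed

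\paragraph{Proof of Corollary \ref{formula}.}
\emph{Lower bound.} If $\mu_j$ is revealed for all $j\ne i$, the $i$-th problem reduces to a single observation from $N(\mu_i,v_i(0))$. The Bayes test for that problem has risk at most $p$, so its level is at most $2p$. Fix $\eta\in(0,1)$. By the Neyman--Pearson lemma, its power tends to zero uniformly over $|\mu_i|\le(1-\eta)\sqrt{2v_i(0)\ell}$. Its risk is therefore at least $p\{r((1-\eta)^2v_i(0))-o(1)\}$, uniformly in $i$. Sum over $i$ and let $\eta\downarrow0$.

\emph{Upper bound.} Add independent $N_m(0,(1+\delta)tI)$ noise to $\widetilde X$, and call the result $Y$. With $\Omega=(\Sigma+tI)^{-1}$,
\[
Y_i^*:=\frac{(\Omega Y)_i}{\sqrt{\Omega_{ii}}}=\frac{\mu_i}{\sqrt{v_i(t)}}+I_i+\sqrt{1+\delta}\,Z_i,\qquad I_i=\sum_{j\ne i}\frac{\Omega_{ij}\mu_j}{\sqrt{\Omega_{ii}}}.
\]
Here $Z_i$ is standard normal, and $\mu_i$, $I_i$ and $Z_i$ are independent. Also
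\[
EI_i^2\le p\psi^2(\Omega^2)_{ii}/\Omega_{ii}\le p\psi^2/(\zeta+t)\le p\,m^{o(1)}.
\]
Let $A=\{i:|Y_i^*|>\sqrt{2(1+\delta)\ell}\}$. A null index belongs to $A$ with probability at most $EI_i^2+\Pr(|Z|>\sqrt{2\ell}-1)\le p\,m^{o(1)}$. A signal is missed with probability at most $r((1+\delta)v_i(t))+o(1)$, uniformly in $i$.

Parts (a) and (b) of Theorem \ref{main} now give the upper bound for $R_{FB}(\Sigma)$, on letting $\delta\downarrow0$. Case (III) of that theorem applies to every $\Sigma$, so the bound always holds for $R_{Opt}(\Sigma)$. \qed

\paragraph{Proof of Remark \ref{noformula}.}
Take independent equicorrelated blocks of size $n=\lfloor p^{-c}\rfloor$, each having eigenvalue $\zeta=n^{-2}$ along the constant vector. The other eigenvalues equal $\sigma_n^2=(n-\zeta)/(n-1)\to1$. Put the leftover coordinates in the last block, constructed in the same way with its own size. Then $v_i(0)\lesssim n\zeta\to0$.

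Suppose that a block contains exactly one signal, and that its value $x$ is revealed, together with all the means outside the block. The likelihood of location $j$ is proportional to $\exp(xX_j/\sigma_n^2)$. So the best guess of the location is correct with probability $\Pr(|x|/\sigma_n+Z_1>\max_{2\le j\le n}Z_j)$, for independent standard normal $Z_j$. This tends to zero uniformly over $|x|\le\sqrt{\log n}$. Every rule therefore makes an error in such a block with probability tending to one. Since $np\to0$, the expected number of such blocks is $s\{r(c/2)+o(1)\}$. \qed

\begin{thebibliography}{99}\small

\bibitem[Abraham et~al.(2024)]{ACR2024} Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52, 1564--1591.

\bibitem[Armagan et~al.(2011)]{ADC2011} Armagan, A., Dunson, D.~B. and Clyde, M. (2011). Generalized beta mixtures of Gaussians. \emph{Advances in Neural Information Processing Systems} 24.

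\bibitem[Bai and Ghosh(2019)]{BG2019} Bai, R. and Ghosh, M. (2019). Large-scale multiple hypothesis testing with the normal-beta prime prior. \emph{Statistics} 53, 1210--1233.

\bibitem[Banerjee et~al.(2026)]{BCV2026} Banerjee, S., Castillo, I. and Villers, F. (2026). Multiple testing with the horseshoe. arXiv:2606.30375.

\bibitem[Barron et~al.(1999)]{BSW1999} Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27, 536--561.

\bibitem[Benjamini and Hochberg(1995)]{BH1995} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} 57, 289--300.

\bibitem[Bingham et~al.(1987)]{BGT1987} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular Variation}. Cambridge University Press.

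\bibitem[Bogdan et~al.(2011)]{BCFG2011} Bogdan, M., Chakrabarti, A., Frommlet, F. and Ghosh, J.~K. (2011). Asymptotic Bayes-optimality under sparsity of some multiple testing procedures. \emph{Ann. Statist.} 39, 1551--1579.

\bibitem[Breiman(1965)]{B1965} Breiman, L. (1965). On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10, 323--331.

\bibitem[Carvalho et~al.(2010)]{CPS2010} Carvalho, C.~M., Polson, N.~G. and Scott, J.~G. (2010). The horseshoe estimator for sparse signals. \emph{Biometrika} 97, 465--480.

\bibitem[Datta and Ghosh(2013)]{DG2013} Datta, J. and Ghosh, J.~K. (2013). Asymptotic properties of Bayes risk for the horseshoe prior. \emph{Bayesian Anal.} 8, 111--132.

\bibitem[Ghosh and Chakrabarti(2017)]{GC2017} Ghosh, P. and Chakrabarti, A. (2017). Asymptotic optimality of one-group shrinkage priors in sparse high-dimensional problems. \emph{Bayesian Anal.} 12, 1133--1161.

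\bibitem[Ghosh and Chakrabarti(2026a)]{GC2026a} Ghosh, P. and Chakrabarti, A. (2026a). Bayesian model pursuit and near-oracle sparse signal discovery under dependence. arXiv:2606.22490.

\bibitem[Ghosh and Chakrabarti(2026b)]{GC2026b} Ghosh, P. and Chakrabarti, A. (2026b). Asymptotic Bayes optimality of sparse multiple testing procedures under one-factor dependence. arXiv:2611.13928.

\bibitem[Ghosh et~al.(2016)]{GTGC2016} Ghosh, P., Tang, X., Ghosh, M. and Chakrabarti, A. (2016). Asymptotic properties of Bayes risk of a general class of shrinkage priors in multiple hypothesis testing under sparsity. \emph{Bayesian Anal.} 11, 753--796.

\bibitem[Hall and Jin(2010)]{HJ2010} Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated noise. \emph{Ann. Statist.} 38, 1686--1732.

\bibitem[Ji and Jin(2012)]{JJ2012} Ji, P. and Jin, J. (2012). UPS delivers optimal phase diagram in high-dimensional variable selection. \emph{Ann. Statist.} 40, 73--103.

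\bibitem[Jin et~al.(2014)]{JZZ2014} Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. \emph{J. Mach. Learn. Res.} 15, 2723--2772.

\bibitem[Kundu and Bhandari(2016)]{KB2016} Kundu, A. and Bhandari, S.~K. (2016). Some permutationally symmetric multiple hypotheses testing rules under dependent set up. arXiv:1604.03742.

\bibitem[Leiner et~al.(2025)]{LDWR2025} Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. \emph{J. Amer. Statist. Assoc.} 120, 135--146.

\bibitem[Paul and Chakrabarti(2022)]{PC2022} Paul, S. and Chakrabarti, A. (2022). Posterior contraction rate and asymptotic Bayes optimality for one group global-local shrinkage priors in sparse normal means problem. arXiv:2211.02472.

\bibitem[Paul et~al.(2025)]{PGC2025} Paul, S., Ghosh, P. and Chakrabarti, A. (2025). Sharp asymptotic minimaxity for multiple testing using one-group shrinkage priors. arXiv:2505.16428.

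\bibitem[Rasines and Young(2023)]{RY2023} Rasines, D.~G. and Young, G.~A. (2023). Splitting strategies for post-selection inference. \emph{Biometrika} 110, 597--614.

\bibitem[Reeves et~al.(2019)]{RXZ2019} Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. \emph{Proceedings of the 32nd Conference on Learning Theory}.

\bibitem[Roy and Bhandari(2022)]{RB2022} Roy, R. and Bhandari, S.~K. (2022). Asymptotic Bayes optimality under sparsity for equicorrelated multivariate normal test statistics. arXiv:2208.11924.

\bibitem[Schwartz(1965)]{S1965} Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} 4, 10--26.

\bibitem[Scott and Berger(2006)]{SB2006} Scott, J.~G. and Berger, J.~O. (2006). An exploration of aspects of Bayesian multiple testing. \emph{J. Statist. Plann. Inference} 136, 2144--2162.

\end{thebibliography}

\end{document}
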